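# The Ericksen–Leslie limit of the Beris–Edwards system with walls and arbitrary flow alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We justify the passage from the Beris–Edwards Q-tensor system to the Ericksen–Leslie system in bounded three-dimensional domains and in ℝ³, for every value of the flow-alignment parameter. For large $H^1\times H^2$ data, strong solutions exist and converge on every compact subinterval of the lifespan of the limit. All finite-energy weak solutions converge as well, at a rate that is optimal up to a logarithm. The main tool is a resolvent estimate that is uniform in the small parameter.

## 1. Introduction

### 1.1 The two systems

Let $\mathbb S$ be the space of symmetric traceless $3\times3$ matrices. For $c_2,c_3,c_4>0$ let
$$f(Q)=-\tfrac{c_2}2|Q|^2-\tfrac{c_3}3\operatorname{tr}Q^3+\tfrac{c_4}4|Q|^4+\text{const},\qquad \min f=0 .$$
Its zero set is
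$$\mathcal N=\{s(n\otimes n-\tfrac13I):|n|=1\},\qquad s=\frac{c_3+\sqrt{c_3^2+24c_2c_4}}{4c_4}.$$
The elastic energy density is $\frac12(L_1|\nabla Q|^2+L_2|\operatorname{div}Q|^2+L_3\partial_kQ_{ij}\partial_jQ_{ik})$. We assume $L_1>0$ and $3L_1+2(L_2+L_3)>0$. Its Euler–Lagrange operator $\mathcal L=-A_{ij}\partial_i\partial_j$, with $A_{ij}=A_{ji}$ self-adjoint on $\mathbb S$, is then strongly elliptic, since $|Q\zeta|^2\le\frac23|Q|^2|\zeta|^2$.

Fix $\nu>0$ and $\xi\in\mathbb R$. For a matrix $G$ with symmetric and skew parts $G^s,G^a$, put
$$S(Q)G=[G^a,Q]+\xi\big(G^s\bar Q+\bar QG^s-2(\bar Q:G^s)\bar Q\big),\qquad \bar Q=Q+\tfrac13I .$$
With density and mobility scaled to one, the Beris–Edwards system is
$$\begin{aligned}
&u_t+u\cdot\nabla u-\nu\Delta u+\nabla p=-\operatorname{div}(S(Q)^*H)-H:\nabla Q,\qquad \operatorname{div}u=0,\\
&Q_t+u\cdot\nabla Q=S(Q)\nabla u+H,\\
&H=-\mathcal LQ-\Lambda^\varepsilon,\qquad \Lambda^\varepsilon=\varepsilon^{-1}Df(Q).
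\end{aligned}\tag{BE}$$
The term $-H:\nabla Q$ is the divergence of the distortion stress, up to a gradient.

The limit system **(EL)** consists of the first two lines, written for $(v,P,K)$ in place of $(u,Q,H)$, together with
$$P\in\mathcal N,\qquad K=-\mathcal LP-\Lambda,\qquad \Lambda\perp T_P\mathcal N .$$
This is the Ericksen–Leslie system with full Leslie stress (see §8).

We treat three settings.

* **(D)** $\Omega\subset\mathbb R^3$ is smooth and bounded, and $u=0$, $Q=Q_b$ on $\partial\Omega$. Here $Q_b\in C^\infty(\bar\Omega;\mathbb S)$ is $\mathcal N$-valued on $\partial\Omega$.
* **(N)** $\Omega$ is smooth and bounded, $u=0$ and $\partial_{\mathbf n}Q=0$ on $\partial\Omega$, and $L_2=L_3=0$. We set $Q_b=0$.
* **(R)** $\Omega=\mathbb R^3$, with a constant state $Q_b\in\mathcal N$ at infinity.

In case (R), $Q$ and functions of $Q$ are constants plus Sobolev functions. Their Sobolev norm means the modulus of the constant plus the norm of the remainder.

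We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$, $\|\cdot\|_q$ for the $L^q$ norm, and $L^pX=L^p(0,T;X)$. Let $V=H^1_0(\Omega;\mathbb S)$ in case (D) and $V=H^1(\Omega;\mathbb S)$ otherwise. Let $V^2=H^2\cap V$, with the Neumann condition added in case (N). Put $e(Q,\Phi)=(A_{ij}\partial_jQ,\partial_i\Phi)$, so that $e(W,W)\ge c\|\nabla W\|^2$ on $V$.

A *strong solution* of either system has $Q(t)\in Q_b+V^2$ and lies in $\mathbb X_T\times\mathbb Q_T$, where
$$\mathbb X_T=H^1L^2_\sigma\cap L^2H^2\cap L^\infty H^1_{0,\sigma},\qquad \mathbb Q_T=H^1H^1\cap L^\infty H^2 .$$
A *weak solution* of (BE) is a distributional solution with $u\in C_wL^2_\sigma\cap L^2H^1_{0,\sigma}$ and $Q-Q_b\in C_wV\cap L^2V^2$ such that, for a.e. $t$,
$$\mathcal F(t)+\int_0^t(\nu\|\nabla u\|^2+\|H\|^2)\le\mathcal F(0),\qquad \mathcal F=\tfrac12\|u\|^2+\tfrac12e(Q,Q)+\frac1\varepsilon\int f(Q).\tag{1.1}$$
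Strong solutions satisfy (1.1) with equality. For (EL) the $f$-term is absent.

### 1.2 Previous results

* Wang, Zhang and Zhang [13] justified the limit $\varepsilon\to0$ in $\mathbb R^3$ for all $\xi$. They require $(v,\nabla n)\in C([0,T];H^{20})$ and initial data matching a Hilbert expansion up to $O(\varepsilon^3)$.
* Feng, Hong and Mei [7] treated $H^1\times H^2$ data in $\mathbb R^3$ for $\xi=0$. They allow a fourth elastic constant $L_4$ and also obtain smooth convergence for $t>0$. They explicitly leave convergence for $\xi\ne0$ open.
* Xin and Zhang [14] proved subsequential weak convergence to weak solutions in $\mathbb R^2$, for small $\xi$ and one elastic constant.

In bounded domains each system has been studied separately: see [1, 9] for (BE) and [10, 11] for (EL). To my knowledge, the limit has not been justified in a three-dimensional domain with boundary, nor for three-dimensional weak solutions.

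### 1.3 New results

Let $v_0\in H^1_{0,\sigma}$, and let $P_0\in Q_b+V^2$ be $\mathcal N$-valued. By Proposition 5.1 below, (EL) has a unique strong solution $(v,P)$ with these data on a maximal interval $[0,T^*)$. Fix $T<T^*$.

For $(u_0,Q_0)\in H^1_{0,\sigma}\times(Q_b+V^2)$ put
$$|(u_0,Q_0)|_\varepsilon=\|u_0\|_{H^1}+\|Q_0\|_{H^2}+\varepsilon^{-1}\|\operatorname{dist}(Q_0,\mathcal N)\| .$$
Both theorems hold in all three settings and for all $\xi\in\mathbb R$.

**Theorem 1.** Suppose that $|(u_0^\varepsilon,Q_0^\varepsilon)|_\varepsilon$ is bounded and $\|u_0^\varepsilon-v_0\|+\|Q_0^\varepsilon-P_0\|_{H^1}\to0$. For example, one may take $(u_0^\varepsilon,Q_0^\varepsilon)=(v_0,P_0)$. Then for small $\varepsilon$, (BE) has a unique strong solution on $[0,T]$, and
$$\|u^\varepsilon\|_{\mathbb X_T}+\|Q^\varepsilon\|_{\mathbb Q_T}+\|H^\varepsilon\|_{L^\infty L^2\cap L^2H^1}+\varepsilon^{-1}\|\operatorname{dist}(Q^\varepsilon,\mathcal N)\|_{L^\infty L^2}\le C .$$
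Moreover $u^\varepsilon\to v$ in $L^\infty L^2\cap L^2H^1$, and $Q^\varepsilon\to P$ in $L^\infty H^1\cap L^2H^2$ and uniformly on $[0,T]\times\bar\Omega$.

**Theorem 2.** Put
$$\mathcal E=\|u-v\|^2+\|Q-P\|_{H^1}^2+\frac1\varepsilon\int f(Q),\qquad \mathcal D=\nu\|\nabla(u-v)\|^2+\|H-K\|^2 .$$
There is a constant $C$ such that, for $0<\varepsilon\le\frac12$ and $T'\le T$, every weak solution of (BE) on $[0,T']$ with $\mathcal E(0)\le1$ satisfies
$$\operatorname*{ess\,sup}_{[0,T']}\mathcal E+\int_0^{T'}\mathcal D\le C\big(\mathcal E(0)+\varepsilon|\log\varepsilon|\big).$$
The logarithm can be dropped if $\Lambda_t\in L^1L^2$. The power of $\varepsilon$ is optimal: unless $\Lambda\equiv0$, the solutions of Theorem 1 satisfy $\sup_{[0,T]}\mathcal E\ge c\varepsilon$ for small $\varepsilon$.

In case (R), Theorem 1 answers the question of [7] when $L_4=0$, in the Sobolev topology used there. We do not treat $L_4\ne0$, smooth convergence, or higher-order expansions.

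### 1.4 The idea

Barbera and Murata [3] studied the linearization of (BE) at the isotropic state in a half-space. They proved resolvent estimates that remain uniform as $\lambda\to0$. In that regime the characteristic roots separate into fast ones and a slow one, and the slow root is that of a Stokes operator with the enhanced viscosity $1+\beta^2/2$, where $\beta=2\xi/3$.

The dilation $x\mapsto x/\sqrt\varepsilon$ turns the parameters $(\lambda,\varepsilon)$ into $(\varepsilon\lambda,1)$. Uniformity near $\lambda=0$ is therefore uniformity in the singular limit. We prove such an estimate at nonconstant nematic states, where the enhanced viscosity becomes the tensor $\nu+S^*S$. Explicit symbols are unavailable there, so we use the spectral theorem.

Walls create a real obstruction. In case (D), $\Lambda^\varepsilon$ vanishes on $\partial\Omega$, while its limit $\Lambda$ in general does not. Then $\Lambda^\varepsilon$ is unbounded in $L^2H^1$, and the uniform $L^2H^3$ bound on $Q^\varepsilon$ used in [7] fails. We therefore take the molecular field $H$ as an unknown. The boundary layers of $\mathcal LQ$ and $\Lambda^\varepsilon$ cancel in it.

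## 2. Preliminaries

### 2.1 Geometry

At $P=s(n\otimes n-\frac13I)$ we have $\mathbb S=E_0\oplus E_1\oplus E_2$, where
$$E_0=\mathbb RP,\qquad E_1=T_P\mathcal N=\{n\otimes m+m\otimes n:m\perp n\},\qquad E_2=\{R:Rn=0\}.$$
The Hessian $D^2f(P)$ acts on these spaces by $2c_2+c_3s/3$, $0$ and $c_3s$. In particular $f\ge c\operatorname{dist}(\cdot,\mathcal N)^2$ on $\mathbb S$. Let $\Pi_P$ be the orthogonal projection onto the normal space $E_0\oplus E_2$, which consists of the tensors having $n$ as an eigenvector.

Fix a small closed tubular neighbourhood $\mathcal U$ of $\mathcal N$, with nearest-point projection $\pi$. For $Q\in\mathcal U$, the tensor $Df(Q)$ is a polynomial in $Q$, so it is normal at $\pi Q$. Also $|Df(Q)|\simeq|Q-\pi Q|$. Hence
$$\varepsilon^{-1}|D^2f(Q)-D^2f(\pi Q)|\le C|\Lambda^\varepsilon|,\qquad D^2f(\pi Q)\ge0.\tag{2.1}$$

Put $\rho(W)=\|W\|_\infty+\|W\|_{W^{1,3}}$. By Agmon's inequality and interpolation, $\rho(W)^2\le C\|W\|_{H^1}\|W\|_{H^2}$.

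Let $P,\hat P$ be $\mathcal N$-valued $H^2$ maps. Differentiating $P=\pi P$ twice gives $\Pi_P\partial_{ij}P=D^2\pi(P)(\partial_iP,\partial_jP)$. Subtracting the same identity for $\hat P$, we obtain
$$|\Pi_P\partial_{ij}P|\le C|\nabla P|^2,\qquad \|\Pi_P\partial_{ij}(\hat P-P)\|\le C\rho(\hat P-P),\tag{2.2}$$
where the last constant depends on the two $H^2$ norms.

### 2.2 Elliptic estimates

We use $H^3$ regularity for $\mathcal L$ and two classical facts. Their constants depend only on $\Omega$, on ellipticity and on the $H^2$ norms of the coefficients.

**(E1)** Let $\mathbb A(x)\ge\nu$ be a symmetric operator on matrices. If $u\in H^1_{0,\sigma}$ solves $-\operatorname{div}(\mathbb A\nabla u)+\nabla p=F\in L^2$, then $\|u\|_{H^2}\le C(\|F\|+\|u\|_{H^1})$.

See [8, 12] for smooth coefficients. Since $H^2\subset W^{1,6}\subset C^{1/2}$, the usual proof gives this bound with the extra term $\|\nabla\mathbb A\|_6\|\nabla u\|_3$. That term is absorbed by interpolation, and one then approximates $\mathbb A$.

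**(E2)** Let $B_{ij}(x)$ be strongly elliptic, with $B_{ij}=L_1\delta_{ij}$ in case (N). If $W\in V^2$, $2\le q\le6$ and $B_{ij}\partial_{ij}W\in L^q$, then $\|W\|_{W^{2,q}}\le C(\|B_{ij}\partial_{ij}W\|_q+\|W\|_q)$. See [2, 4].

The next lemma recovers $Q$ from $H$ uniformly in $\varepsilon$. Its first step is a version for systems of the Ladyzhenskaya–Sobolevskii acute-angle inequality.

**Lemma 2.1.** If $Q\in Q_b+V^2$ takes values in $\mathcal U$, then
$$\|Q\|_{H^2}+\|\Lambda^\varepsilon\|\le C\big(1+\|H\|+\|Q\|_{H^1}+\|\nabla Q\|_4^2\big),$$
with $C$ independent of $\varepsilon$.

*Proof.* We first find smooth vector fields $X_k$ such that $\mathcal B=\sum X_k^*X_k$ satisfies
$$(\mathcal LW,\mathcal BW)\ge c\|W\|_{H^2}^2-C\|W\|_{H^1}^2\qquad(W\in V^2).\tag{2.3}$$
In cases (N) and (R), take $\mathcal B=-\Delta$.

In case (D), extend the normal $\mathbf n$ smoothly with $|\mathbf n|\le1$. Let $Y$ run over the six fields $(\mathbf e_k\times\mathbf n)\cdot\nabla$ and $(1-|\mathbf n|^2)\partial_k$. For smooth $W$ vanishing on $\partial\Omega$ we have $YW\in H^1_0$, so
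$$(\mathcal LW,Y^*YW)=e(YW,YW)+([Y,\mathcal L]W,YW)\ge c\|Y\nabla W\|^2-C\|W\|_{H^2}\|W\|_{H^1}.$$
At a given point, a nonzero Hessian with $Y\nabla W=0$ for all $Y$ has the form $\partial_{ij}W=\mathbf n_i\mathbf n_jw_0$. On such Hessians $A_{ij}\partial_{ij}W:\Delta W>0$, by strong ellipticity. By compactness, for large $\gamma$,
$$A_{ij}\partial_{ij}W:\Delta W+c\gamma\sum_Y|Y\nabla W|^2\ge c'|\nabla^2W|^2\quad\text{on }\bar\Omega .$$
Thus $\mathcal B=-\Delta+\gamma\sum Y^*Y$ satisfies (2.3), by density.

Now integrate by parts. There is no boundary term, because $\Lambda^\varepsilon\in H^1_0$ in case (D) and $\partial_{\mathbf n}Q=0$ in case (N). By (2.1),
$$(\Lambda^\varepsilon,\mathcal BQ)=\varepsilon^{-1}\sum_k(D^2f(Q)X_kQ,X_kQ)\ge-C\|\Lambda^\varepsilon\|\|\nabla Q\|_4^2 .$$
Test $\mathcal LQ+\Lambda^\varepsilon=-H$ with $\mathcal BQ$, apply (2.3) to $Q-Q_b$, and use $\|\Lambda^\varepsilon\|\le\|H\|+C\|Q\|_{H^2}$. Young's inequality finishes the proof. ∎

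### 2.3 Products

Write $\delta_\theta b=b(\cdot+\theta)-b$. Define $\mathbb Y_T$ by the norm
$$\|b\|_{\mathbb Y}=\|b\|_{L^\infty L^2}+\|b\|_{L^2H^1}+[b],\qquad [b]^2=\int_0^T\|\delta_\theta b\|^2_{L^2(0,T-\theta;L^2)}\frac{d\theta}{\theta^2}.$$
Define $\mathbb Y(\mathbb R)$ in the same way. There $[b]^2=c\int|\tau|\|\hat b(\tau)\|^2d\tau$.

Even reflection at $0$ and $T$, followed by a cutoff at scale $T$, extends $\mathbb Y_T$ to $\mathbb Y(\mathbb R)$. The extension is bounded independently of $T$, because $[b]$ and $\|b\|_{L^\infty L^2}$ are invariant under time dilation.

Time-independent $H^2$ functions are multipliers on $\mathbb Y$. Composition with a smooth map is bounded and Lipschitz on bounded subsets of $\mathbb Q_T$, uniformly for $T\le1$.

**Lemma 2.2.** The following hold with $C$ independent of $T\le1$.

(a) $\|\nabla u\|_{\mathbb Y}\le C\|u\|_{\mathbb X}$.

(b) If $m(0)=0$, then $\|m\|_{L^\infty(H^1\cap W^{1,4})}+\|m\|_{\mathbb Y}\le CT^{1/8}\|m\|_{\mathbb Q}$ and $\|mb\|_{\mathbb Y}\le CT^{1/8}\|m\|_{\mathbb Q}\|b\|_{\mathbb Y}$.

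(c) $\|b\|_{L^2L^3}\le CT^{1/4}\|b\|_{\mathbb Y}$. Hence $\|bu\|_{L^2L^2}+\|b\nabla m\|_{L^2L^2}\le CT^{1/4}\|b\|_{\mathbb Y}(\|u\|_{\mathbb X}+\|m\|_{\mathbb Q})$.

(d) $\|u\cdot\nabla m\|_{\mathbb Y}\le\|u(0)\cdot\nabla m(0)\|+CT^{1/8}\|u\|_{\mathbb X}\|m\|_{\mathbb Q}$.

*Proof.* For (a), extend $u$ beyond both endpoints using the semigroup $e^{-t(1+\mathsf A)}$, where $\mathsf A$ is the Stokes operator. Then use $|\tau|\|\hat u\|_{H^1}^2\le C|\tau|\|\hat u\|\|\hat u\|_{H^2}$.

For the rest, normalize $u,m,b$ to have norm one. Interpolation gives
$$\|b\|_{L^4L^3}+\|u\|_{L^4L^\infty}\le C,\qquad \|m(t)-m(0)\|_{H^1\cap W^{1,4}}+\|u(t)-u(0)\|_4\le CT^{1/8}.$$
With Hölder's inequality, these prove everything except the bounds on $[\,\cdot\,]$. For those, note that
$$\|\delta_\theta m\|_{L^4H^1}\le C\theta^{3/4},\qquad \|\delta_\theta u\|_{L^2L^3}\le C\|\delta_\theta u\|_{L^2L^2}^{3/4}\|\delta_\theta u\|_{L^2H^2}^{1/4}\le C\theta^{3/4}.$$
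So $\delta_\theta m$, $(\delta_\theta m)b$, $\delta_\theta u\cdot\nabla m$ and $u\cdot\nabla\delta_\theta m$ are $O(\theta^{3/4})$ in $L^2L^2$. Each contributes at most $CT^{1/4}$. The remaining term $m\,\delta_\theta b$ contributes at most $\|m\|_{L^\infty L^\infty}[b]$. ∎

## 3. Linear theory, uniformly in ε

Let $S_0(x):\mathbb R^{3\times3}\to\mathbb S$ be linear, let $\Pi(x)$ be an orthogonal projection of $\mathbb S$, and let $M(x)$ be self-adjoint on $\mathbb S$. Assume
$$\|S_0\|_{H^2}+\|\Pi\|_{H^2}\le\mu,\qquad \mu^{-1}\Pi\le M\le\mu\Pi .$$
Let $L_\varepsilon\ge1$ be the self-adjoint operator associated with the form
$$e(W,\Phi)+(W,\Phi)+\varepsilon^{-1}(MW,\Phi)\quad\text{on }V .$$
We also regard it as a map $V\to V'$. Its domain is $V^2$, and
$$\|L_\varepsilon^{1/2}W\|\simeq\|W\|_{H^1}+\varepsilon^{-1/2}\|\Pi W\|.\tag{3.1}$$
Constants in this section depend on $\mu$ but not on $\varepsilon$.

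**Proposition 3.1 (resolvent estimate).** For $\operatorname{Re}\lambda\ge0$ and $F\in L^2$, the problem
$$(\lambda+1)u-\nu\Delta u+\nabla p+\operatorname{div}(S_0^*H)=F,\qquad \lambda W=H+S_0\nabla u,\qquad H=-L_\varepsilon W$$
has a unique solution $(u,W)\in H^1_{0,\sigma}\times V^2$. It is holomorphic in $\lambda$, and
$$|\lambda|\|u\|+\|u\|_{H^2}+|\lambda|\|L_\varepsilon^{1/2}W\|+\|H\|_{H^1}\le C\|F\| .$$

*Proof.* We have $H=-\mathcal KS_0\nabla u$ with $\mathcal K=L_\varepsilon(\lambda+L_\varepsilon)^{-1}$. By the spectral theorem, $\|\mathcal K\|\le1$ and $\operatorname{Re}\mathcal K\ge0$. The problem becomes
$$(\lambda+1)(u,\varphi)+\nu(\nabla u,\nabla\varphi)+(\mathcal KS_0\nabla u,S_0\nabla\varphi)=(F,\varphi)\qquad(\varphi\in H^1_{0,\sigma}).$$
The Lax–Milgram lemma gives existence, uniqueness and holomorphy.

Take $\varphi=u$. The real part gives $\|u\|_{H^1}^2\le C\|F\|\|u\|$. The identity itself then gives $|\lambda|\|u\|^2\le C\|F\|\|u\|$. Thus
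$$(1+|\lambda|)\|u\|+(1+|\lambda|)^{1/2}\|u\|_{H^1}\le C\|F\| .$$
Put $Z=\lambda W=\lambda(\lambda+L_\varepsilon)^{-1}S_0\nabla u$. Since $|\lambda|x^{1/2}/|\lambda+x|\le|\lambda|^{1/2}$ for $x>0$,
$$\|L_\varepsilon^{1/2}Z\|\le|\lambda|^{1/2}\|S_0\nabla u\|\le C\|F\| .$$
Finally, substituting $H=Z-S_0\nabla u$ gives a Stokes system with enhanced viscosity:
$$-\operatorname{div}\big((\nu+S_0^*S_0)\nabla u\big)+\nabla p=F-(\lambda+1)u-\operatorname{div}(S_0^*Z).$$
Its coefficients do not involve $\varepsilon$. So (E1) bounds $u$ in $H^2$, and hence $H$ in $H^1$. ∎

The next lemma controls the initial and boundary layers.

**Lemma 3.2.** For $b\in\mathbb Y(\mathbb R)$ put
$$W(t)=\int_0^\infty e^{-\theta L_\varepsilon}b(t-\theta)\,d\theta,\qquad H^b=-L_\varepsilon W,\qquad Z^b=W_t=H^b+b .$$
Then $Z^b\in L^2(\mathbb R;V)$, $H^b_t+L_\varepsilon Z^b=0$, and $\|H^b\|_{\mathbb Y}+\|Z^b\|_{\mathbb Y}\le C\|b\|_{\mathbb Y}$.

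*Proof.* From $\hat Z^b=i\tau(i\tau+L_\varepsilon)^{-1}\hat b$ we get $[Z^b]+\|L_\varepsilon^{1/2}Z^b\|_{L^2L^2}\le C[b]$. It remains to bound $\|H^b(t)\|$ for each $t$.

Let $G_\theta=L_\varepsilon^{1/2}e^{-\theta L_\varepsilon/2}$. Since $\int_0^\infty\|G_\theta\phi\|^2d\theta=\|\phi\|^2$, duality gives
$$\|H^b(t)\|^2\le\int_0^\infty\|G_\theta b(t-\theta)\|^2d\theta .\tag{3.2}$$
The spectral theorem gives
$$\|G_\theta\psi\|\le C\min\{\|L_\varepsilon^{1/2}\psi\|,\ \theta^{-1/2}\|\psi\|,\ \theta^{-1}\|L_\varepsilon^{-1/2}\psi\|\}.$$
By (3.1) and duality, $\|L_\varepsilon^{-1/2}\Pi\psi\|\le C\varepsilon^{1/2}\|\psi\|$.

In case (D) let $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $\chi=\min(1,d/\sqrt\theta)$. Otherwise let $\chi=1$ and omit the terms containing $d$. Split $\psi\in H^1$ as
$$\psi=(1-\chi)\psi+(1-\Pi)\chi\psi+\Pi\chi\psi .$$
Use the second bound for $G_\theta$ on the first piece, the first bound on the second piece, and the better of the first and third bounds on the last piece. This gives
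$$\|G_\theta\psi\|^2\le C\Big(\|\psi\|_{H^1}^2+\min(\varepsilon^{-1},\varepsilon\theta^{-2})\|\psi\|^2+\theta^{-1}\|\psi\|_{L^2(d<\sqrt\theta)}^2\Big).$$

Insert this into (3.2). The first two terms contribute at most $C\|b\|_{\mathbb Y}^2$, because $\int_0^\infty\min(\varepsilon^{-1},\varepsilon\theta^{-2})\,d\theta=2$.

The last term is at most $C\theta^{-3/4}\|d^{-1/4}\psi\|^2$. Apply the fractional Hardy inequalities of order $\frac14$ in space and $\frac38$ in time, both orders being below $\frac12$:
$$\int_0^\infty\theta^{-3/4}\|d^{-1/4}b(t-\theta)\|^2d\theta\le C\int|\tau|^{3/4}\|\hat b\|_{H^{1/4}}^2d\tau\le C[b]^{3/2}\|b\|_{L^2H^1}^{1/2}.\qquad∎$$

**Proposition 3.3 (maximal regularity).** Let $T\le1$, $u_0\in H^1_{0,\sigma}$, $H_0\in L^2$, $F\in L^2L^2$, $g\in\mathbb Y_T$ and $k\in L^2V'$. The problem
$$\begin{aligned}&u_t+u-\nu\Delta u+\nabla p+\operatorname{div}(S_0^*H)=F,\\ &Z=H+S_0\nabla u+g,\qquad H_t+L_\varepsilon Z=k,\qquad (u,H)(0)=(u_0,H_0)\end{aligned}\tag{3.3}$$
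has a unique solution with $u\in\mathbb X_T$, $H,Z\in\mathbb Y_T$ and $Z\in L^2V$. Uniformly in $\varepsilon$ and $T$,
$$\|u\|_{\mathbb X}+\|H\|_{\mathbb Y}+\|Z\|_{\mathbb Y}\le C\big(\|u_0\|_{H^1}+\|H_0\|+\|F\|_{L^2L^2}+\|g\|_{\mathbb Y}+\|k\|_{L^2V'}\big).$$

*Proof.* Extend $g$ to $\mathbb Y(\mathbb R)$, and extend $F,k$ by zero. Put $u_1=e^{-|t|(1+\mathsf A)}u_0$ and $b_1=S_0\nabla u_1+g$. On $t>0$ solve
$$Y_t+L_\varepsilon Y=k,\qquad Y(0)=H_0-H^{b_1}(0).$$
By Lemma 3.2 and the energy estimate, the data control $Y$ in $L^\infty L^2$, and $L_\varepsilon^{1/2}Y$ and $L_\varepsilon^{-1/2}Y_t$ in $L^2L^2$. Even reflection and Plancherel's theorem then control $[Y]$.

The triple $(u_1,H^{b_1}+Y,Z^{b_1}+Y)$ solves (3.3), except that the first right-hand side is some $F_1\in L^2(\mathbb R_+;L^2)$ controlled by the data.

Apply Proposition 3.1 to the Laplace transform of $F-F_1$. The Paley–Wiener theorem yields $u_2\in H^1(\mathbb R;L^2)\cap L^2(\mathbb R;H^2)$, vanishing for $t\le0$ and controlled by the data. Put $b_2=S_0\nabla u_2$. Adding $(u_2,H^{b_2},Z^{b_2})$ gives a solution, and Lemma 3.2 gives the bound.

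For zero data, $W=\int_0^tZ$ satisfies $H=-L_\varepsilon W$, and
$$\tfrac12\tfrac d{dt}\big(\|u\|^2+\|L_\varepsilon^{1/2}W\|^2\big)+\|u\|^2+\nu\|\nabla u\|^2+\|H\|^2=0 .$$
This proves uniqueness. ∎

## 4. A lifespan independent of ε

For a strong solution of (BE), the second equation gives $H\in L^2H^1$. Hence $Q\in L^2H^3\cap H^1H^1\subset CH^2\cap H^{1/2}H^2$. It follows that $H,Q_t\in\mathbb Y_T\cap CL^2$, with bounds that for now depend on $\varepsilon$.

**Lemma 4.1.** For fixed $\varepsilon$, (BE) has a unique local strong solution. It continues as long as $\|u\|_{H^1}+\|Q\|_{H^2}$ stays bounded.

*Proof.* Use Proposition 3.3 with $M=\Pi=0$, $S_0=S(Q_0)$ and $k=0$. The unknowns are $u$, $H^e=-\mathcal LQ-(Q-Q_b)$ and $Z=Q_t$. A solution of the linear problem determines $Q=Q_0+\int_0^tZ$. The identity $L_\varepsilon(Q-Q_0)=H^e(0)-H^e$ gives the boundary condition and controls $\|Q\|_{\mathbb Q}$.

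Put $\phi(Q)=Q-Q_b-\varepsilon^{-1}Df(Q)$, so that $H=H^e+\phi(Q)$. Then (BE) is the fixed-point problem with
$$\begin{aligned}F&=u-u\cdot\nabla u-H:\nabla Q-\operatorname{div}\big((S(Q)-S_0)^*H+S_0^*\phi(Q)\big),\\ g&=(S(Q)-S_0)\nabla u-u\cdot\nabla Q+\phi(Q).\end{aligned}$$
Consider the pairs with the given initial and boundary values and $\|u\|_{\mathbb X}+\|Q\|_{\mathbb Q}+\|H^e\|_{\mathbb Y}\le N$. By Lemma 2.2, on this set $(F,g)$ has norm at most $C_0+C_NT^{1/8}$ in $L^2L^2\times\mathbb Y$, and Lipschitz constant at most $C_NT^{1/8}$. Here $C_0$ depends only on $\varepsilon$ and a bound for the data. Choosing $N$ large and then $T$ small gives a contraction. ∎

**Proposition 4.2.** For each $\kappa$ there are $T_0,\varepsilon_0,C>0$ with the following property. If $\varepsilon\le\varepsilon_0$ and $|(u_0,Q_0)|_\varepsilon\le\kappa$, then the strong solution exists on $[0,T_0]$, $Q$ takes values in $\mathcal U$, and
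$$\|u\|_{\mathbb X}+\|Q\|_{\mathbb Q}+\|H\|_{\mathbb Y}+\|Q_t\|_{\mathbb Y}+\|\Lambda^\varepsilon\|_{L^\infty L^2}\le C .$$

*Proof.* Interpolation between $L^2$ and $W^{1,6}$ gives $\|\operatorname{dist}(Q_0,\mathcal N)\|_\infty\le C_\kappa\varepsilon^{1/4}$. For small $\varepsilon_0$ we may therefore put
$$S_0=S(Q_0),\qquad \Pi=\Pi_{\pi Q_0},\qquad M=D^2f(\pi Q_0).$$
The corresponding $\mu$ depends only on $\kappa$.

Let $N(T)$ be the sum of the first four norms in the statement, taken on $[0,T]$. It is continuous, and $N(0+)\le C_\kappa$. We claim that
$$N(T)\le N\quad\Longrightarrow\quad N(T)\le C_\kappa+C_{\kappa,N}T^{1/8},\tag{4.1}$$
provided $T$ is small in terms of $\kappa$ and $N$. Below, $C'$ denotes constants depending on $\kappa$ and $N$.

Assume $N(T)\le N$. Then $\|\Lambda^\varepsilon\|_{L^\infty L^2}\le C'$, because $\Lambda^\varepsilon=-H-\mathcal LQ$. Also $\|Q-Q_0\|_{L^\infty(H^1\cap W^{1,4})}\le C'T^{1/8}$. For small $T$, therefore, $Q$ lies in $\mathcal U$ and $\pi Q$ is uniformly close to $\pi Q_0$.

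We freeze the singular coefficient by a rotation. (Rotations are also used in [7], to block-diagonalize $Q$.) Let $O(t,x)$ be the rotation of least angle taking the axis of $\pi Q$ to that of $\pi Q_0$, and put $\mathcal R\Phi=O\Phi O^T$. Then $\mathcal R$ is a smooth function of $(Q,Q_0)$, and
$$\|\mathcal R\|_{\mathbb Q}\le C',\qquad\mathcal R(0)=\mathrm{Id},\qquad|\mathcal R_t|\le C|Q_t|,\qquad \mathcal RD^2f(\pi Q)=M\mathcal R .$$
The last identity is the rotation invariance of $f$.

For $\Phi\in V$ we have $\langle H_t,\Phi\rangle=-e(Q_t,\Phi)-\varepsilon^{-1}(D^2f(Q)Q_t,\Phi)$. Hence $(u,\mathcal RH,\mathcal RQ_t)$ solves (3.3) with
$$\begin{aligned}
F&=u-u\cdot\nabla u-H:\nabla Q-\operatorname{div}\big((\mathcal RS(Q)-S_0)^*\mathcal RH\big),\\
g&=(\mathcal RS(Q)-S_0)\nabla u-\mathcal R(u\cdot\nabla Q),\\
\langle k,\Phi\rangle&=e(\mathcal RQ_t,\Phi)-e(Q_t,\mathcal R^{-1}\Phi)\\
&\quad+\big(\mathcal R_tH+\mathcal RQ_t-\varepsilon^{-1}\mathcal R(D^2f(Q)-D^2f(\pi Q))Q_t,\ \Phi\big).
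\end{aligned}$$
Lemma 2.2 gives $\|F\|_{L^2L^2}\le C'T^{1/8}$ and $\|g\|_{\mathbb Y}\le C_\kappa+C'T^{1/8}$. By (2.1) and $V\subset L^6$,
$$\|k\|_{V'}\le C\|\mathcal R-\mathrm{Id}\|_{W^{1,4}}\|Q_t\|_{H^1}+C\|Q_t\|+C(\|H\|+\|\Lambda^\varepsilon\|)\|Q_t\|_3 .$$
So $\|k\|_{L^2V'}\le C'T^{1/8}$, by Lemma 2.2(b) and (c).

Proposition 3.3 now bounds $\|u\|_{\mathbb X}+\|\mathcal RH\|_{\mathbb Y}+\|\mathcal RQ_t\|_{\mathbb Y}$ by $C_\kappa+C'T^{1/8}$. Lemma 2.2(b) removes the factors $\mathcal R$. Lemma 2.1 gives a bound of the same form for $\|Q\|_{L^\infty H^2}$. This proves (4.1).

Take $N=C_\kappa+2$ and choose $T_0$ with $C_{\kappa,N}T_0^{1/8}\le1$. Continuity of $N(T)$ and Lemma 4.1 finish the proof. ∎

## 5. Relative energy and the limit system

### 5.1 The relative energy inequality

We use the relative energy method. See [5] for its use in weak–strong uniqueness for a penalized Ericksen–Leslie system.

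Let $(v,P,K,\Lambda)$ be a strong solution of (EL). Its second equation gives $K\in L^2H^1$. Let $(u,Q,H,\hat\Lambda)$ be one of the following:

* another strong solution of (EL), in which case all $f$-terms are omitted;
* a weak solution of (BE) with $\mathcal E(0)\le1$, in which case $\hat\Lambda=\Lambda^\varepsilon$.

Put $w=u-v$, $W=Q-P$, $h=H-K$, and $\mathcal T_Q\varphi=S(Q)\nabla\varphi-\varphi\cdot\nabla Q$. The equations read
$$(u_t+u\cdot\nabla u,\varphi)+\nu(\nabla u,\nabla\varphi)=(H,\mathcal T_Q\varphi),\qquad Q_t=H+\mathcal T_Qu .$$
They imply
$$\begin{aligned}
\tfrac d{dt}(u,v)&=-2\nu(\nabla u,\nabla v)+(w\cdot\nabla v,w)+(H,\mathcal T_Qv)+(K,\mathcal T_Pu),\\
\tfrac d{dt}e(Q,P)&=-2(H,K)-(K,\mathcal T_Qu)-(H,\mathcal T_Pv)-(\Lambda,Q_t)-(\hat\Lambda,P_t).
\end{aligned}\tag{5.1}$$
For strong solutions this is a direct computation. For weak solutions it is justified in §6.

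Let $\mathcal G=\frac12\|w\|^2+\frac12e(W,W)+\frac12\|W\|^2+\varepsilon^{-1}\int f(Q)$, so that $\mathcal G\simeq\mathcal E$. Subtracting (5.1) from the sum of the two energy laws gives
$$\mathcal G(t)+\int_0^t\mathcal D\le\mathcal G(0)+\int_0^t\big(J+(\hat\Lambda,P_t)+(\Lambda,Q_t)\big),\tag{5.2}$$
where
$$J=(W,W_t)-(w\cdot\nabla v,w)+(K,(\mathcal T_Q-\mathcal T_P)w)-(h,(\mathcal T_Q-\mathcal T_P)v).$$

Call a term *harmless* if, for each $\eta>0$, it is bounded by $\eta\mathcal D+m_\eta(t)\mathcal E$, with $\|m_\eta\|_{L^1(0,T)}$ bounded independently of $\varepsilon$.

The energy law bounds $\|W\|_6+\|\nabla Q\|$. Since $S$ is quadratic, $\|S(Q)-S(P)\|_3\le C\|W\|_{H^1}$, and
$$|W_t|\le|h|+C(1+|W|^2)|\nabla w|+|w||\nabla Q|+C(|W|+|W|^2)|\nabla v|+|v||\nabla W| .$$
Hölder's and Sobolev's inequalities now give
$$|(W,W_t)|+\|\min(1,|W|)W_t\|_{6/5}\le C\mathcal E^{1/2}(\mathcal D+\mathcal E)^{1/2},\tag{5.3}$$
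$$|J|\le C(1+\|v\|_{H^2}+\|K\|_{H^1})\,\mathcal E^{1/2}(\mathcal D+\mathcal E)^{1/2}.$$
Thus $J$ is harmless.

### 5.2 Well-posedness and smoothing

**Proposition 5.1.** (EL) has a unique maximal strong solution. If $T^*<\infty$, then $\|v\|_{H^1}+\|P\|_{H^2}\to\infty$ as $t\to T^*$. For $T<T^*$,
$$K,P_t,\Lambda\in L^\infty L^2,\qquad\Lambda\in L^2L^6,\qquad\rho(P_t)\in L^1(0,T),$$
$$\int_0^Tt\big(\|v_t\|_{H^1}^2+\|P_t\|_{H^2}^2+\|\Lambda_t\|^2\big)dt<\infty .\tag{5.4}$$

*Proof. Existence.* Apply Proposition 4.2 to the data $(v_0,P_0)$. Along a subsequence, $(u^\varepsilon,Q^\varepsilon)$ converges in $C([0,T_0];L^4_{loc}\times W^{1,4}_{loc})$, and $H^\varepsilon$ and $\Lambda^\varepsilon$ converge weakly. The equations and the relation $\Pi_{\pi Q^\varepsilon}\Lambda^\varepsilon=\Lambda^\varepsilon$ pass to the limit. We obtain a strong solution on an interval that depends only on a bound for the data.

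*Spatial regularity.* For any strong solution, write $\Pi=\Pi_P$. Projecting the equations gives
$$(1-\Pi)K=-(1-\Pi)\mathcal LP,\qquad\Lambda=\Pi\big(S(P)\nabla v-\mathcal LP\big).\tag{5.5}$$
So $\Lambda,K,P_t\in L^\infty L^2$. The coefficients $B_{ij}=(1-\Pi)A_{ij}(1-\Pi)+\Pi A_{ij}\Pi$ are strongly elliptic, and for any $W$,
$$B_{ij}\partial_{ij}W=-(1-\Pi)\mathcal LW+(2\Pi-1)A_{ij}\Pi\partial_{ij}W .\tag{5.6}$$
By (2.2), $|B_{ij}\partial_{ij}P|\le|K|+C|\nabla P|^2$. Apply (E2) to $P-Q_b$, first with $q=3$ and then with $q=6$. In the second step use $\|\nabla P\|_{12}^2\le C\|P\|_{H^2}\|P\|_{W^{2,3}}$. This gives $\|P\|_{W^{2,6}}\le C(1+\|K\|_{H^1})$, so $\Lambda\in L^2L^6$.

*Stability.* Let $(u,Q)$ be a second strong solution, and put $\Theta=\Pi_Q-\Pi_P$. Then $|\Theta|\le C\min(1,|W|)$, and
$$(1-\Pi)\mathcal LW=-(1-\Pi)h-\Theta\hat\Lambda .$$
By (5.6), (2.2) and (E2), $\|W\|_{H^2}\le C(\|h\|+\rho(W)+\|W\|)$. Absorbing $\rho(W)$ gives
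$$\|W\|_{H^2}+\|\hat\Lambda-\Lambda\|\le C(\|h\|+\|W\|_{H^1}).$$
Since $\Pi_PP_t=\Pi_QQ_t=0$,
$$(\hat\Lambda,P_t)+(\Lambda,Q_t)=(\hat\Lambda-\Lambda,\Theta P_t)-(\Lambda,\Theta W_t).$$
The first term is at most $C\|\hat\Lambda-\Lambda\|\|W\|_6\|P_t\|_3$, so it is harmless. The second is harmless by (5.3) and $\Lambda\in L^2L^6$. Gronwall's lemma, started at any $t_0$, yields
$$\int_{t_0}^T\big(\|w\|_{H^1}^2+\|W\|_{H^2}^2\big)\le C\big(\|w(t_0)\|^2+\|W(t_0)\|_{H^1}^2\big),\tag{5.7}$$
where $C$ depends only on $T$ and the strong norms of the two solutions. This proves uniqueness. The blow-up criterion follows from the existence step.

*Smoothing.* Apply (5.7) to $(v,P)$ and its time translate by $\theta$. Divide by $\theta^2$ and let $\theta\to0$. For a.e. $t_0$,
$$\int_{t_0}^T\big(\|v_t\|_{H^1}^2+\|P_t\|_{H^2}^2\big)\le C\big(\|v_t(t_0)\|^2+\|P_t(t_0)\|_{H^1}^2\big).$$
By (5.5), $\|\Lambda_t\|\le C(\|v_t\|_{H^1}+\|P_t\|_{H^2})$. Integrating in $t_0$ gives (5.4). Finally,
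$$\rho(P_t)\le Ct^{-1/4}\|P_t\|_{H^1}^{1/2}\big(t^{1/2}\|P_t\|_{H^2}\big)^{1/2},$$
which is integrable. ∎

## 6. Proof of the estimate in Theorem 2

**Step 1: justification of (5.1).** A weak solution has $Q\in L^4L^\infty$. Its equations therefore give $Q_t\in L^1L^2$ and $u_t\in L^1(H^1_{0,\sigma})'$. On $[t_0,T]$ with $t_0>0$, (5.4) gives $v\in H^1H^1_{0,\sigma}$ and $\mathcal LP\in H^1L^2$. So the product rule applies there to $(u,v)$ and to
$$e(Q,P)=(Q-Q_b,\mathcal LP)+e(Q_b,P).$$
Both quantities are continuous at $t=0$, and the right-hand sides of (5.1) are integrable on $(0,T')$. Letting $t_0\to0$ proves (5.2) for a.e. $t$.

**Step 2: removing the singular term.** Put $\omega=s^{-2}[P_t,P]$. Locally $\omega=n_t\otimes n-n\otimes n_t$, so $P_t=[\omega,P]$. Also $|\omega|\le C|P_t|$ and $\rho(\omega)\le C\rho(P_t)$.

Since $\Lambda^\varepsilon$ commutes with $Q$, we have $\Lambda^\varepsilon:[\omega,Q]=0$. Using $\Lambda^\varepsilon=\Lambda-h-\mathcal LW$, we find
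$$(\Lambda^\varepsilon,P_t)=-(\Lambda^\varepsilon,[\omega,W])=(h,[\omega,W])+e(W,[\omega,W])-(\Lambda,[\omega,W]).$$
The first two terms are bounded by $C\|h\|\|P_t\|_3\|W\|_6$ and $C\rho(P_t)\mathcal E$, so they are harmless. Since $(\Lambda,P_t)=0$, what remains in (5.2) is
$$(\Lambda,Y),\qquad Y=W_t-[\omega,W]=Q_t-[\omega,Q].$$

Let $r(Q)=\chi(\operatorname{dist}(Q,\mathcal N))(Q-\pi Q)$, where the smooth cutoff $\chi$ equals one near zero and confines the support of $r$ to the interior of $\mathcal U$. The map $r$ is smooth on $\mathbb S$ and commutes with rotations. Also $Dr(P)=\Pi_P$. Thus $R=r(Q)$ satisfies
$$Dr(Q)Y=R_t-[\omega,R],\qquad\|R\|\le C(\varepsilon\mathcal E)^{1/2}.$$
As $\Lambda=\Pi_P\Lambda$,
$$(\Lambda,Y)=\big(\Lambda,(Dr(P)-Dr(Q))Y\big)-(\Lambda,[\omega,R])+(\Lambda,R_t).\tag{6.1}$$
The first term is at most
$$C\|\Lambda\|_6\big(\|\min(1,|W|)W_t\|_{6/5}+\|\omega\|\|W\|_6^2\big),$$
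which is harmless by (5.3).

Put $\mathcal E^*(t)=\operatorname{ess\,sup}_{[0,t]}\mathcal E$. Since $\|\Lambda\|_6\|\omega\|_3\in L^1$, the integral over $(0,t)$ of the second term in (6.1) is at most $C(\varepsilon\mathcal E^*(t))^{1/2}$.

**Step 3: the last term of (6.1).** Let $\sigma=\varepsilon^4$ and $\tilde\Lambda=\min(1,t/\sigma)\Lambda$. By (5.4) and the Cauchy–Schwarz inequality,
$$\|\tilde\Lambda_t\|_{L^1L^2}\le C+C\Big(\int_0^T\min(1,t/\sigma)^2\frac{dt}t\Big)^{1/2}\le C|\log\varepsilon|^{1/2}.\tag{6.2}$$
Integration by parts in time gives
$$\Big|\int_0^t(\tilde\Lambda,R_t)\Big|\le C\big(\varepsilon|\log\varepsilon|\,\mathcal E^*(t)\big)^{1/2}.$$

Because $r$ has compact support, $|R_t|\le C(|H|+|\nabla u|+|u||\nabla Q|)$. By (1.1), $R_t$ is therefore bounded in $L^2L^2+L^2L^{3/2}$. Also $\Lambda\in L^\infty L^2\cap L^2L^6\subset L^4L^3$, and $\Lambda-\tilde\Lambda$ vanishes for $t>\sigma$. Hence
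$$\int_0^t|(\Lambda-\tilde\Lambda,R_t)|\le C\sigma^{1/4}=C\varepsilon .$$

**Step 4: conclusion.** Insert these bounds into (5.2), take the supremum in time and use Young's inequality. With $m$ bounded in $L^1(0,T)$, we obtain
$$\mathcal E^*(t)+\int_0^t\mathcal D\le C\big(\mathcal E(0)+\varepsilon|\log\varepsilon|\big)+\int_0^tm\,\mathcal E^* .$$
Gronwall's lemma proves the estimate. If $\Lambda_t\in L^1L^2$, the left side of (6.2) is bounded, and no logarithm appears. ∎

## 7. Proof of Theorem 1 and of optimality

**Continuation.** As in [6, 7], we restart the local estimate with a fixed bound on the data. Let
$$\kappa_0=\operatorname*{ess\,sup}_{[0,T]}\big(\|v\|_{H^1}+\|K\|+\|P\|_{H^1}+\|\nabla P\|_4\big).$$
By Lemma 2.1 there is a $\kappa$, independent of $\varepsilon$, such that $|(u,Q)|_\varepsilon\le\kappa$ whenever $Q\in Q_b+V^2$ is $\mathcal U$-valued and
$$\|u\|_{H^1}+\|H\|+\|Q\|_{H^1}+\|\nabla Q\|_4\le\kappa_0+1.\tag{7.1}$$
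Enlarge $\kappa$ so that it also bounds the initial data. Let $T_0=T_0(\kappa)$ be given by Proposition 4.2. The hypotheses imply $\mathcal E(0)\to0$.

Suppose the solution exists up to $t_j$ and $|(u,Q)(t_j)|_\varepsilon\le\kappa$. This holds for $t_0=0$. Proposition 4.2 extends the solution to $t_j+T_0$ with uniform bounds.

If $t_j+T_0<T$, apply the estimate of Theorem 2 on $[0,t_j+T_0]$. It gives a set of times of positive measure in $[t_j+T_0/2,t_j+T_0]$ at which $\mathcal E+\mathcal D=o(1)$. At these times $\|\nabla W\|_4=o(1)$ as well, by interpolation with the $H^2$ bound. For small $\varepsilon$, we can therefore choose such a time $t_{j+1}$ at which (7.1) holds.

After at most $2T/T_0+1$ steps we reach $T$. This proves existence and the uniform bounds. The estimate of Theorem 2 and Agmon's inequality give all the convergence statements except the one in $L^2H^2$.

**Convergence in $L^2H^2$.** We know that $W\to0$ in $L^\infty(H^1\cap W^{1,4})$, that $W\rightharpoonup0$ in $L^2H^2$, and that $h\to0$ in $L^2L^2$. Since $\mathcal LW=\Lambda-h-\Lambda^\varepsilon$, (2.3) gives
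$$c\int_0^T\|W\|_{H^2}^2\le o(1)-\int_0^T(\Lambda^\varepsilon,\mathcal BW).$$
Write $W=(\pi Q-P)+R$ with $R=Q-\pi Q$. Both summands tend to zero in $L^\infty(H^1\cap W^{1,4})$.

As $\Lambda^\varepsilon$ is normal at $\pi Q$ and bounded in $L^\infty L^2$, (2.2) gives $(\Lambda^\varepsilon,\mathcal B(\pi Q-P))\to0$ uniformly in time. Since $D^2f(\pi Q)X_k(\pi Q)=0$, (2.1) gives
$$(\Lambda^\varepsilon,\mathcal BR)=\varepsilon^{-1}\sum_k(D^2f(Q)X_kQ,X_kR)\ge-C\|\Lambda^\varepsilon\|\|\nabla Q\|_4\|\nabla R\|_4=o(1).$$
Hence $W\to0$ in $L^2H^2$. This completes the proof of Theorem 1.

**Optimality.** It follows that $\Lambda^\varepsilon\to\Lambda$ in $L^2L^2$. On $\mathcal U$ we have $\varepsilon^{-1}f(Q)\ge c\varepsilon|\Lambda^\varepsilon|^2$. Therefore
$$\liminf_{\varepsilon\to0}\ \varepsilon^{-1}\int_0^T\mathcal E\ge c\|\Lambda\|_{L^2L^2}^2,$$
which proves the last assertion of Theorem 2. ∎

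## 8. The limit in director form

This identification is due to [13]. We recall it briefly. Write $P=s(n\otimes n-\frac13I)$ locally, and put
$$\mathsf D=(\nabla v)^s,\qquad\mathsf N=n_t+v\cdot\nabla n-(\nabla v)^an .$$
On $E_j$, the map $S(P)$ acts as multiplication by $\xi\sigma_j$, where
$$\sigma_0=\tfrac23(1-s)(1+2s),\qquad\sigma_1=\tfrac13(2+s),\qquad\sigma_2=\tfrac23(1-s).$$
Thus $K=s(\mathsf N\otimes n+n\otimes\mathsf N)-\xi\sum_j\sigma_j\mathsf D_j$, where $\mathsf D_j$ is the $E_j$-component of $\mathsf D$.

The constraint $K+\mathcal LP\perp T_P\mathcal N$ becomes
$$n\times(\mathsf h-\gamma_1\mathsf N-\gamma_2\mathsf Dn)=0,\qquad\gamma_1=2s^2,\quad\gamma_2=-2\xi s\sigma_1 .$$
Here $\mathsf h$ is the Oseen–Frank molecular field with $k_1=k_3=(2L_1+L_2+L_3)s^2$ and $k_2=2L_1s^2$.

Up to a pressure, $-K:\nabla P=\mathcal LP:\nabla P$ is the divergence of the Ericksen stress, and $2\nu\mathsf D-S(P)^*K$ is the Leslie stress
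$$\alpha_1(n\cdot\mathsf Dn)\,n\otimes n+\alpha_2\mathsf N\otimes n+\alpha_3n\otimes\mathsf N+\alpha_4\mathsf D+\alpha_5\mathsf Dn\otimes n+\alpha_6n\otimes\mathsf Dn,$$
with
$$\begin{aligned}\alpha_1&=-\tfrac23\xi^2s^2(3-2s)(1+2s),&\alpha_{2,3}&=\mp s^2-\xi s\sigma_1,\\ \alpha_4&=2\nu+\xi^2\sigma_2^2,&\alpha_{5,6}&=\tfrac13\xi^2s(4-s)\pm\xi s\sigma_1 .\end{aligned}$$
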